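\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\par\noindent{\bf Proof:}}{~$\dashv$\par\medskip}
\def\F{\mathcal F}
\def\C{\mathcal C}
\def\HH{\mathcal H}
\def\L{\mathbf L}
\def\S{\mathbf S}
\def\K{\mathbf K}
\def\Fr{\mathtt{Fr}}
\def\Val{\mathtt{Val}}
\def\MD{\mathtt{MD}}
\def\FD{\mathtt{FD}}
\def\Cor{\mathtt{Cor}}
\def\qd{\mathtt{qd}}
\def\len{\mathtt{len}}
\def\NP{\mathbf{NP}}
\def\PSPACE{\mathbf{PSPACE}}
\def\NEXP{\mathbf{NEXPTIME}}
\def\coNEXP{\mathbf{coNEXPTIME}}
\def\EXPSPACE{\mathbf{EXPSPACE}}
\begin{document}
\title{The complexity of modal definability\\ in Euclidean modal logics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the complexity of modal definability over the frames of every Euclidean modal logic: it is $\PSPACE$-complete, $\coNEXP$-complete or $\Sigma^0_1$-complete, according to an explicit invariant. We also prove that, for a consistent extension of $\S4$, the problem is decidable exactly when the logic contains $\S4.3$. Finally, we refute a conjecture of Balbiani and Tinchev by giving a finitely axiomatized Sahlqvist logic for which modal definability is decidable and first-order definability is not.
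\end{abstract}
Correspondence Theory. Modal definability. Euclidean frames. Computational complexity.

\section{Introduction}
Modal formulas and first-order sentences are two means of selecting frames from a given class. When a formula and a sentence select the same frames, they are said to correspond in the class; the formula is then first-order definable there, and the sentence modally definable. Over all frames, none of these three properties is decidable, by the work of Chagrova (see~\cite{CC}).

Smaller classes may behave better. Modal definability is $\PSPACE$-complete over the frames of $\S5$~\cite{BT06} and of $\mathbf{KD}45$~\cite{Geo}, although it remains undecidable over the frames of $\K5$~\cite{BGT}. Balbiani and Tinchev~\cite{BT} located the border of decidability among the Euclidean logics, that is, the consistent normal extensions of $\K5$. On the decidable side, they placed modal definability and correspondence in $\EXPSPACE$. They also showed that one can tell in $\NEXP$ whether a given axiom yields a logic on that side.

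The first question left open in~\cite{BT} is whether the decidable problems are $\EXPSPACE$-hard. Our main result, Theorem~\ref{t:main}, gives their exact complexity. We attach a rank to each Euclidean logic and prove that first-order validity, modal definability and correspondence over its frames are all complete for the following class.
\begin{center}
\begin{tabular}{cll}
rank & class & examples\\ \hline
$0$ & $\PSPACE$ & $\S5$, $\mathbf{KD}45$, $\K45$, tabular Euclidean logics\\
$1$ & $\coNEXP$ & $\K5\oplus\chi_{(2,2)}$ (Section~\ref{s:flowers})\\
$2$ & $\Sigma^0_1$ & $\K5$, $\mathbf{KD}5$
\end{tabular}
\end{center}
Recognizing the decidable cases turns out to be $\NP$-complete.

The second question of~\cite{BT} is whether the two definability problems are decidable for the extensions of $\S4.3$. Theorem~\ref{t:s4} answers it positively. It also shows that modal definability is undecidable for every other extension of $\S4$.

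Lastly, it is conjectured in~\cite{BT} that no modal logic has both a decidable modal definability problem and an undecidable first-order definability problem. Theorem~\ref{t:conj} provides such a logic.

Sections~\ref{s:prelim} and~\ref{s:flowers} gather our tools. Sections~\ref{s:red} and~\ref{s:int} prepare the upper and lower bounds, which meet in Section~\ref{s:main}. Sections~\ref{s:s4} and~\ref{s:conj} treat the second question and the conjecture.

\section{Preliminaries}\label{s:prelim}
\paragraph{Frames and logics}
We follow~\cite{BRV} for modal logic and~\cite{EF} for Ehrenfeucht--Fra\"\i ss\'e games. A {\it logic}\/ is a normal unimodal logic, $\L\oplus\varphi$ is the least logic containing $\L$ and $\varphi$, and $\Fr(\L)$ is the class of {\it $\L$-frames}, those validating $\L$. In a frame $\F=(W,R)$, a point $s$ {\it sees}\/ the points of $R(s)=\{t:sRt\}$, and $\F_s$ is the subframe generated by $s$. We freely use that validity passes to bounded morphic images, and that $\F\models\varphi$ if and only if $\F_s\models\varphi$ for all $s$.

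Sentences $A,B$ use $R$ and equality. We write $\len$ for length, $\qd$ for quantifier depth, and $\equiv_q$ for agreement on the sentences of depth at most $q$.

\paragraph{Definability problems}
For a fixed logic $\L$, we consider four problems.
\begin{description}
\item[$\Val(\L)$:] is a given sentence true in all $\L$-frames?
\item[$\Cor(\L)$:] do a given formula $\varphi$ and a given sentence $A$ correspond in $\Fr(\L)$, that is, does every $\L$-frame validate $\varphi$ exactly when it satisfies $A$?
\item[$\MD(\L)$:] does a given sentence correspond in $\Fr(\L)$ to some modal formula?
\item[$\FD(\L)$:] does a given modal formula correspond in $\Fr(\L)$ to some sentence?
\end{description}
Hardness refers to many-one reductions, computable for $\Sigma^0_1$ and polynomial-time otherwise. The reduction to $\MD(\L)$ below is a form of the stability argument of~\cite{BT17}.

\begin{lemma}\label{l:basic}
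If $\L$ is consistent, then $\Val(\L)$ is $\PSPACE$-hard and reduces in polynomial time to both $\Cor(\L)$ and $\MD(\L)$.
\end{lemma}
\begin{proof}
By Makinson's theorem~\cite{Mak}, $\L$ has a one-point frame $\mathcal O$, hence also a two-point frame. So a quantified Boolean formula $Q_1p_1\ldots Q_np_n\,\theta$ is true if and only if $\Val(\L)$ contains
\[\forall z\,\bigl(\exists y\,(y\neq z)\to Q_1x_1\ldots Q_nx_n\,\theta(x_1{=}z,\ldots,x_n{=}z)\bigr).\]

Next, $A\in\Val(\L)$ if and only if $A$ corresponds to $\top$.

Finally, let $A'$ say: there is a point $x$, related in neither direction to any other point, such that the other points form a non-empty subframe falsifying $A$. That subframe is a generated one. Hence, if $A\in\Val(\L)$, then $A'$ corresponds to $\bot$. If instead an $\L$-frame $\F$ falsifies $A$, then $A'$ is true in $\F\sqcup\mathcal O$ and false in its generated subframe $\mathcal O$, so $A'$ is not modally definable.
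\end{proof}

\paragraph{Graphs}
A {\it graph}\/ is an irreflexive symmetric frame. Given first-order formulas $U(x)$ and $M(z,x)$, let $\Gamma(\F)$ have as vertices the points of $\F$ satisfying $U$, distinct vertices $x,y$ being adjacent when $\exists z\,(M(z,x)\wedge M(z,y))$.

\begin{lemma}\label{l:graphs}
If, for some $U$ and $M$, every graph with at least three vertices is isomorphic to $\Gamma(\F)$ for an $\L$-frame $\F$, then $\Val(\L)$ is $\Sigma^0_1$-hard.
\end{lemma}
\begin{proof}
The first-order theory of graphs is $\Sigma^0_1$-complete, since first-order validity reduces to it~\cite[Section~5.5]{Hod}. Given $B$, test it in the graphs with at most two vertices. If it fails in one, output a contradiction. Otherwise, output the sentence ``if $\Gamma(\F)$ has at least three vertices, then it satisfies $B$''.
\end{proof}

\paragraph{Twins}
A {\it family of twins}\/ in a frame is a family $(X_i)_{i\in I}$ of disjoint sets of points, with bijections $f_i:X\to X_i$ from one set $X$, such that for all $i,j$ the following map is an automorphism: exchange $f_i(x)$ and $f_j(x)$ for every $x\in X$, and fix all other points.

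\begin{lemma}\label{l:twins}
Let $q\geq1$, and consider any collection of families of twins in $\F$, no point occurring in two families. From each family with more than $q$ members, delete all members but $q$. The remaining subframe is $\equiv_q$-equivalent to $\F$.
\end{lemma}
\begin{proof}
The second player copies the moves made outside the families. For each family, he maintains a partial injection from its indices to its retained indices, and matches $f_i(x)$ with $f_j(x)$ when $i\mapsto j$. He extends the injection whenever a new member is entered on either side, which is possible for $q$ rounds. A finite partial injection extends to a product of transpositions. So the final position is the restriction of an automorphism of $\F$.
\end{proof}

\section{Galaxies, flowers and ranks}\label{s:flowers}
\paragraph{Galaxies}
The $\K5$-frames are the {\it Euclidean}\/ frames: $sRt$ and $sRu$ imply $tRu$. In such a frame, every point with a predecessor is reflexive, and $R$ is an equivalence relation on the reflexive points. Its classes are the {\it clusters}. An irreflexive point $s$ is either {\it isolated}, or sees a non-empty subset of a single cluster $C=R(R(s))$; it is then a {\it root over $C$}. Adapting the vocabulary of~\cite{BT}, we call {\it galaxy}\/ a cluster together with the roots over it. The connected components are the galaxies and the isolated points.

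\paragraph{Flowers}
The {\it shape}\/ $\sigma(s)$ of a point $s$ is
\begin{itemize}
\item $(0,0)$ if $s$ is isolated,
\item $(|C|,-1)$ if $s$ belongs to the cluster $C$,
\item $(|R(s)|,|C\setminus R(s)|)$ if $s$ is a root over $C$.
\end{itemize}
Infinite cardinals are allowed. The shape $\sigma=(m,n)$ of $s$ determines $\F_s$ up to isomorphism. We denote this frame by $\F[\sigma]$ or $\F[m,n]$, and call it a {\it flower}\/ if $m\geq1$. The componentwise order on the shapes of flowers is written $\ll$. For an integer $N\geq1$, put $\sigma|N=(\min(m,N),\min(n,N))$.

\begin{lemma}\label{l:flowers}
\begin{enumerate}
\item If $\sigma\ll\sigma'$, then $\F[\sigma]$ is a bounded morphic image of $\F[\sigma']$.
\item $\F[\sigma]\equiv_N\F[\sigma|N]$.
\item If $\len(\varphi)\leq N$, then $\F[\sigma]\models\varphi$ if and only if $\F[\sigma|N]\models\varphi$.
\end{enumerate}
\end{lemma}
\begin{proof}
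Divide the cluster of a flower into two blocks: first the successors of a generating point, then the rest, which may be empty.

(1) Map the first block onto the first block. Map the second block onto the second block if the latter is non-empty, and into the first block otherwise. Map the root, if any, to the root if there is one, and anywhere otherwise.

(2) The singletons of a block are twins, so Lemma~\ref{l:twins} applies.

(3) The case $\sigma=(0,0)$ is trivial, and otherwise one direction follows from~(1). Suppose a valuation falsifies $\varphi$ at a point $w$ of $\F[\sigma]$. Select $w$ and the root, if any. For each subformula $\Box\psi$ and each block, select a point of the block falsifying $\psi$, if there is one. At most $N$ points are selected per block, so the selection extends to a copy of $\F[\sigma|N]$. Every $R(x)$ is a union of blocks. Hence, by induction, the subformulas of $\varphi$ keep their truth values in the copy.
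\end{proof}

Every modal formula is first-order definable over Euclidean frames~\cite{BGT}. We need the following quantitative version.

\begin{lemma}\label{l:Aphi}
From $\varphi$ one can compute, in polynomial space, a sentence $A_\varphi$ of polynomial length which corresponds to $\varphi$ in $\Fr(\K5)$.
\end{lemma}
\begin{proof}
Put $N=\len(\varphi)$. There are $O(N^2)$ shapes $\sigma$ with coordinates at most $N$. For each of them, ``$\sigma(x)|N=\sigma$'' is expressed by a formula of polynomial length, and $\F[\sigma]\models\varphi$ can be tested in polynomial space. Let $A_\varphi$ say that $\sigma(x)|N$ passes the test for every $x$, and apply Lemma~\ref{l:flowers}(3).
\end{proof}

Every Euclidean logic $\L$ has the form $\K5\oplus\varphi$~\cite{NT}. So $\Fr(\L)$ is the class of models of one sentence, which we denote by $E_\L$.

\paragraph{Jankov--Fine formulas}
Put $\pi_i=p_i\wedge\bigwedge_{1\leq j<i}\neg p_j$. For integers $m\geq1$ and $n\geq0$, let
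\begin{align*}
\chi_{(0,0)}&=\Diamond\top,\qquad\qquad \chi_{(m,-1)}=\neg\textstyle\bigwedge_{i=1}^m\Diamond\pi_i,\\
\chi_{(m,n)}&=\neg\Bigl(p_0\wedge\Box\neg p_0\wedge\textstyle\bigwedge_{i=1}^m\Diamond\pi_i\wedge\bigwedge_{j=1}^n\Diamond\Diamond(p_0\wedge\pi_j)\Bigr).
\end{align*}

\begin{lemma}\label{l:chi}
At a point $s$ of a Euclidean frame, $\chi_\sigma$ can be falsified if and only if $\sigma=\sigma(s)=(0,0)$ or $\sigma\ll\sigma(s)$.
\end{lemma}
\begin{proof}
The $\pi_i$ range over arbitrary pairwise disjoint sets. The formula $p_0\wedge\Box\neg p_0$ can hold at $s$ exactly when $s$ is irreflexive, and $p_0$ may then be true precisely outside $R(s)$.
\end{proof}

\paragraph{Ranks}
For $r\in\{1,2\}$, a Euclidean logic $\L$ is {\it $r$-wide}\/ if
\begin{itemize}
\item $\F[r,n]\models\L$ for all integers $n\geq0$, or
\item $\F[m,r]\models\L$ for all integers $m\geq1$.
\end{itemize}
By Lemma~\ref{l:flowers}(1), a $2$-wide logic is $1$-wide. The {\it rank}\/ of $\L$ is the largest $r\in\{1,2\}$ such that $\L$ is $r$-wide, and is $0$ if there is none. The logics of rank $2$ are those on the undecidable side of~\cite[Theorem~1]{BT}. By Lemma~\ref{l:chi}, $\K5\oplus\chi_{(2,2)}$ has rank $1$.

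\begin{lemma}\label{l:k}
If $\L$ has rank $r\leq1$, there is $k\geq2$ such that, in every $\L$-frame, each root $s$ over a cluster $C$ with $|C|>k$ satisfies $|R(s)|\leq r$ or $|C\setminus R(s)|\leq r$.
\end{lemma}
\begin{proof}
Choose integers $a,b\geq1$ such that neither $\F[r+1,a]$ nor $\F[b,r+1]$ validates $\L$. If a root of an $\L$-frame has shape $(m,n)$ with $m,n>r$, then Lemma~\ref{l:flowers}(1) gives $n<a$ and $m<b$. Take $k=a+b$.
\end{proof}

\section{Reductions}\label{s:red}
In this section, we shrink the frames of logics of rank at most $1$. The three steps follow the $\alpha$-, $\gamma$- and $\delta$-reductions of~\cite{BT}; we count separately for each rank.

\begin{proposition}\label{p:small}
Let $\L$ be a Euclidean logic of rank $r\leq1$, and let $q\geq\max(3,\qd(E_\L))$. Every $\L$-frame is $\equiv_q$-equivalent to an $\L$-frame of size $q^{O(1)}$ if $r=0$, and of size $2^{O(q^2\log q)}$ if $r=1$. The constants depend only on $\L$.
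\end{proposition}
\begin{proof}
Let $k$ be as in Lemma~\ref{l:k}. We apply Lemma~\ref{l:twins} three times. Each application preserves $E_\L$, hence yields an $\L$-frame.

{\bf Step 1.} Irreflexive points with the same successors are twins. Keep at most $q$ for each set of successors. Now a galaxy whose cluster has at most $k$ points has at most $k+q2^k$ points, and such galaxies fall into at most $k(q+1)^{2^k}$ isomorphism types.

{\bf Step 2.} Let $C$ be a cluster with more than $k$ points. A root over $C$ sees $C$, or some $\{t\}$, or some $C\setminus\{t\}$. These sets are all distinct, as $|C|\geq3$. For $t\in C$, let $X_t$ consist of $t$, the $a_t$ roots seeing exactly $\{t\}$, and the $b_t$ roots seeing exactly $C\setminus\{t\}$. The pair $(a_t,b_t)$ has at most $c$ possible values, where $c=1$ if $r=0$, and $c=(q+1)^2$ if $r=1$.

The sets $X_t$, $t\in C$, with a given pair are twins. Keep at most $q$ for each $C$ and each pair. What remains of the galaxy has at most $q+cq(2q+1)$ points. It is determined up to isomorphism by the number of roots seeing $C$ and the number of sets kept for each pair. This leaves at most $(q+1)^{c+1}$ isomorphism types.

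{\bf Step 3.} Isomorphic galaxies are twins. Keep at most $q$ of each type. Counting the isolated points, the size of the resulting frame is at most
\[q+qk(q+1)^{2^k}(k+q2^k)+q(q+1)^{c+1}\bigl(q+cq(2q+1)\bigr),\]
which gives both bounds.
\end{proof}

\section{Relative interpretations}\label{s:int}
In this section, we use roots to record information about clusters.

\begin{lemma}\label{l:mark}
Let $\L$ be $r$-wide. There is a formula $M(z,y)$ with the following property. Take a non-empty collection of disjoint sets, each with more than $r$ elements, and a family $(Y_j)_{j\in J}$ of $r$-element sets, each included in one of them. Then there is an $\L$-frame which has these sets as clusters, whose other points are distinct roots $z_j$, $j\in J$, and in which $M$ defines $\{(z_j,y):j\in J,\ y\in Y_j\}$.
\end{lemma}
\begin{proof}
If all $\F[r,n]$ validate $\L$, let $z_j$ see $Y_j$, and let $M$ be $\neg R(z,z)\wedge R(z,y)$. Otherwise, let $z_j$ see $C\setminus Y_j$, where $C$ is the cluster including $Y_j$, and let $M$ be $\neg R(z,y)\wedge\exists u\,(R(z,u)\wedge R(u,y))$. The roots have shapes $(r,\kappa)$ in the first case and $(\kappa,r)$ in the second, with $\kappa\geq1$. By Lemma~\ref{l:flowers}(3), such flowers validate $\L$, even for infinite $\kappa$. Each cluster is a generated subframe of such a flower, so it validates $\L$ too.
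\end{proof}

\begin{proposition}\label{p:hard}
If $\L$ is $1$-wide, then $\Val(\L)$ is $\coNEXP$-hard. If $\L$ is $2$-wide, then $\Val(\L)$ is $\Sigma^0_1$-hard.
\end{proposition}
\begin{proof}
Let $\L$ be $1$-wide. Satisfiability of first-order sentences with only unary predicates and without equality is $\NEXP$-complete~\cite{Lew}. Let $B$ be such a sentence, with predicates $P_1,\ldots,P_n$, $n\geq1$. Relativize its quantifiers to the reflexive points, replace each $P_j(x)$ by
\[\exists y\,\bigl(R(x,y)\wedge\exists^{=j}z\,M(z,y)\bigr),\]
and add the conjunct $\exists x\,R(x,x)$. This gives a sentence $B^*$ in polynomial time. Any model of $B^*$ yields a model of $B$ on its reflexive points.

Conversely, take a model of $B$. For each element $a$, form the cluster $\{a\}\times\{0,\ldots,n\}$. Apply Lemma~\ref{l:mark} to the family which lists $\{(a,j)\}$ exactly $j$ times whenever $P_j(a)$ holds. The translation of $P_j$ is true at $(a,i)$ if and only if $P_j(a)$ holds. The map $(a,i)\mapsto a$ is onto and $B$ does not use equality, so this $\L$-frame satisfies $B^*$. Thus $B$ is unsatisfiable if and only if $\neg B^*\in\Val(\L)$.

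Now let $\L$ be $2$-wide. Given a graph with at least three vertices, apply Lemma~\ref{l:mark} with the vertex set as the only cluster and the edges as the $Y_j$. Lemma~\ref{l:graphs} then applies, with $U(x)=R(x,x)$.
\end{proof}

Clusters and the sets $X_t$ of Section~\ref{s:red} behave like two nested partitions. Compare the lower bounds of Compton and Henson~\cite{CH} for trees of bounded height.

\section{Complexity of modal definability}\label{s:main}
For a sentence $A$ and a fresh variable $x$, relativize the quantifiers of $A$ to $\{x\}\cup R(R(x))$ and prefix $\forall x$. The resulting sentence $A^\circ$ is true in a Euclidean frame $\F$ if and only if $A$ is true in every $\F_s$. The next criterion is a bounded version of~\cite[Proposition~4]{BT}.

\begin{proposition}\label{p:crit}
Let $\L$ be Euclidean and $q=\max(1,\qd(A))$. Then $A$ is modally definable in $\Fr(\L)$ if and only if
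\begin{description}
\item[(i)] $A\leftrightarrow A^\circ$ is in $\Val(\L)$, and
\item[(ii)] whenever $\sigma\ll\sigma'\ll(q,q)$ and $\F[\sigma']$ is an $\L$-frame satisfying $A$, also $\F[\sigma]\models A$.
\end{description}
\end{proposition}
\begin{proof}
Necessity follows from the preservation properties of validity and Lemma~\ref{l:flowers}(1). Assume (i) and (ii). Let $\Delta$ be the set of shapes $\sigma$ with coordinates at most $q$ such that $\F[\sigma]\not\models A$. We show that $\bigwedge_{\sigma\in\Delta}\chi_\sigma$ corresponds to $A$. Let $\F$ be an $\L$-frame.

If $\F\not\models A$, then by (i) some $\F_s$ falsifies $A$. By Lemma~\ref{l:flowers}(2), $\sigma(s)|q\in\Delta$, and by Lemma~\ref{l:chi}, $\chi_{\sigma(s)|q}$ can be falsified at $s$.

Suppose $\F\models A$, and that $\chi_\sigma$ can be falsified at $s$ for some $\sigma\in\Delta$. By (i) and Lemma~\ref{l:flowers}, $\F[\sigma(s)|q]$ is an $\L$-frame satisfying $A$. By Lemma~\ref{l:chi}, either $\sigma=\sigma(s)=(0,0)$ or $\sigma\ll\sigma(s)|q$. Using (ii) in the second case, we get $\F[\sigma]\models A$, a contradiction.
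\end{proof}

\begin{theorem}\label{t:main}
Let $\L$ be a Euclidean logic. Each of the problems $\MD(\L)$, $\Cor(\L)$ and $\Val(\L)$ is
\begin{itemize}
\item $\PSPACE$-complete if $\L$ has rank $0$,
\item $\coNEXP$-complete if $\L$ has rank $1$,
\item $\Sigma^0_1$-complete if $\L$ has rank $2$.
\end{itemize}
\end{theorem}
\begin{proof}
The lower bounds follow from Lemma~\ref{l:basic} and Proposition~\ref{p:hard}.

For the upper bounds, begin with $\Val(\L)$, and let $A$ have length $n$. If the rank is at most $1$, then $A\notin\Val(\L)$ if and only if $E_\L\wedge\neg A$ has a model within the bound of Proposition~\ref{p:small}, with $q=O(n)$. In rank $0$, the frames of that size can be enumerated and tested in polynomial space. In rank $1$, guess a frame of size $m\leq2^{O(n^2\log n)}$ and evaluate the sentence in it by exhaustive search. This takes time $(m+1)^{O(n)}\leq2^{O(n^3\log n)}$, so the complement of $\Val(\L)$ is in $\NEXP$. In any rank, $\Val(\L)$ is the set of consequences of $E_\L$, hence is $\Sigma^0_1$.

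As to $\MD(\L)$, condition (i) of Proposition~\ref{p:crit} is an instance of $\Val(\L)$ of polynomial length. Condition (ii) involves polynomially many frames of linear size, and can be checked in polynomial space.

As to $\Cor(\L)$, $\varphi$ and $A$ correspond if and only if $A_\varphi\leftrightarrow A$ is in $\Val(\L)$. By Lemma~\ref{l:Aphi}, this sentence has polynomial length and is computed in polynomial space, hence in exponential time. Both problems therefore inherit the upper bound of $\Val(\L)$.
\end{proof}

Since $\PSPACE\neq\EXPSPACE$, we obtain the answer to the first question of~\cite{BT}.

\begin{corollary}
In rank $0$, neither $\MD(\L)$ nor $\Cor(\L)$ is $\EXPSPACE$-hard. In rank $1$, each is $\EXPSPACE$-hard if and only if $\NEXP=\EXPSPACE$.
\end{corollary}

\begin{corollary}
Deciding, given $\varphi$, whether $\MD(\K5\oplus\varphi)$ is decidable is $\NP$-complete. The same holds for $\Cor(\K5\oplus\varphi)$.
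\end{corollary}
\begin{proof}
Put $N=\max(2,\len(\varphi))$. By Theorem~\ref{t:main} and Lemma~\ref{l:flowers}, the answer is positive if and only if $\F[2,N]\not\models\varphi$ and $\F[N,2]\not\models\varphi$. This covers the inconsistent logic, whose problems are trivial. Two falsifying valuations form a certificate of polynomial size.

For hardness, let $\alpha$ be a Boolean formula not containing $p$, and let $\varphi$ be $\alpha\to(p\leftrightarrow\Box p)$. If $\alpha$ is unsatisfiable, then $\varphi$ is valid in all frames. Otherwise, a constant valuation of its variables makes $\alpha$ true everywhere, so $\varphi$ fails in both flowers.
\end{proof}

\section{Extensions of $\S4$}\label{s:s4}
In this section, we find the border of decidability above $\S4$. Recall that $\S4.3=\S4\oplus\Box(\Box p\to q)\vee\Box(\Box q\to p)$. Its frames are the quasi-orders in which any two successors of a point are comparable. Every extension of $\S4.3$ is determined by its finite frames~\cite{Bull} and is finitely axiomatizable~\cite{Fine}.

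\paragraph{Forks and diamonds}
The {\it diamond}\/ is the power set of $\{1,2\}$ ordered by inclusion. The {\it fork}\/ is the diamond without its top. The next fact is known from the theory of splittings (see~\cite{Rau}); we include a proof.

\begin{lemma}\label{l:fork}
If $\S4\subseteq\L$ and $\S4.3\not\subseteq\L$, then the fork or the diamond is an $\L$-frame.
\end{lemma}
\begin{proof}
In the canonical model of $\L$, take the submodel generated by a point $s$ falsifying the above axiom. For a set $Z$ of its points, write $-Z$ for the complement and $\Box Z=\{x:R(x)\subseteq Z\}$. The truth sets $U,V$ of $\Box p,\Box q$ are definable, closed under successors, and incomparable. If $U\cap V\neq\emptyset$ and some point sees none of its elements, replace $U,V$ by $U\cap V$ and $\Box{-}(U\cap V)$. We may thus assume that $U\cap V$ is empty or meets every $R(x)$.

Put $V'=\Box(-U\cup V)$ and $U'=\Box(-V'\cup U)$. These sets are closed under successors, $U\subseteq U'$, $V\subseteq V'$, and $U'\cap V'=U\cap V$. Every point outside $V'$ sees a point of $U\setminus V\subseteq U'\setminus V'$. Every point outside $U'$ sees a point of $V'\setminus U\subseteq V'\setminus U'$. The point $s$ lies outside both. Hence recording membership in $U'$ and in $V'$ is a bounded morphism onto the fork or the diamond. Its fibres are definable, so every valuation on the image pulls back to a substitution. The image therefore validates $\L$.
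\end{proof}

\paragraph{Lines and cuts}
A {\it line}\/ is a point-generated $\S4.3$-frame, and its clusters are its maximal sets of mutually accessible points. A {\it cut}\/ of a line is a non-empty subset closed under predecessors. Its {\it capacity}\/ is the size of its last cluster if it has one, and $\infty$ otherwise.

For a non-empty word $w=m_1\ldots m_k$ of positive integers, let $\C_w$ be the line whose successive clusters have these sizes. We say that $w$ {\it occurs}\/ in a line $(W,R)$ if there are cuts $I_1\subsetneq\cdots\subsetneq I_k=W$ such that each $I_i$ has capacity at least $m_i$. We put $I_0=\emptyset$. The next lemma is a form of the cofinal subframe criterion of~\cite{Zak}.

\begin{lemma}\label{l:cuts}
Let $\F$ be a line.
\begin{enumerate}
\item If $w$ occurs in $\F$, then $\C_w$ is a bounded morphic image of $\F$.
\item If $\F\not\models\varphi$, then some $w$ with $\C_w\not\models\varphi$ occurs in $\F$. Its length and its letters can be taken to be at most $2^{\len(\varphi)}$.
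\end{enumerate}
\end{lemma}
\begin{proof}
(1) Split $I_i\setminus I_{i-1}$ into $m_i$ cofinal subsets, and send them to the points of the $i$-th cluster. The splitting clearly exists if $I_i$ has a last cluster. Otherwise, take a strictly increasing well-ordered cofinal sequence. Its length is a limit ordinal, and we assign the term of index $\lambda+n$, with $\lambda$ zero or limit and $n$ finite, according to $n$ modulo $m_i$.

(2) Fix a falsifying valuation. The type of a point is the set of subformulas of $\varphi$ true there. Let $T(x)$ be the set of types realized in $R(x)$. Its values form a chain $T_1\supsetneq\cdots\supsetneq T_k$; put $T_{k+1}=\emptyset$ and $I_i=\{x:T(x)\supseteq T_i\}$. Let $S_i$ be the set of types realized cofinally in $I_i$. It is non-empty, and its size is at most the capacity of $I_i$.

A type in $T_i\setminus T_{i+1}$ is seen from every point of $I_i$ and is not realized outside $I_i$. Hence $T_i=S_i\cup T_{i+1}$, and so $T_i=S_i\cup\cdots\cup S_k$. Moreover, each type in $S_i$ is realized at a point $x$ with $T(x)=T_i$. Consider the line with clusters $\{i\}\times S_i$, where $p$ is true at $(i,\tau)$ when $p\in\tau$. By induction, a subformula is true at $(i,\tau)$ exactly when it belongs to $\tau$. As $T_1$ contains all realized types, $w=|S_1|\ldots|S_k|$ is as required.
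\end{proof}

\begin{lemma}\label{l:ls}
Every $\S4.3$-frame $\F$ has a countable elementary subframe validating the same modal formulas.
\end{lemma}
\begin{proof}
Expand $\F$ by a falsifying valuation for each non-valid formula, and take a countable elementary substructure $\F'$. These formulas fail in $\F'$. Conversely, if $\F'\not\models\varphi$, then some $w$ with $\C_w\not\models\varphi$ occurs in some $\F'_s$, through cuts $I_1,\ldots,I_k$. For $i<k$, close $I_i$ under predecessors in $\F_s$, and replace $I_k$ by the whole of $\F_s$. The inclusions stay strict, and the first $k-1$ capacities do not decrease. Neither does the last: by elementarity, if $\F_s$ has a last cluster, then $\F'_s$ has one, included in it. So $w$ occurs in $\F_s$, and $\F\not\models\varphi$.
\end{proof}

\paragraph{Monadic second-order logic}
Rabin's theorem~\cite{Rab} states that the monadic second-order (MSO) theory of the tree $\{0,1,2,3\}^*$, with its successor functions, is decidable. Finiteness of sets is MSO-definable in this tree. The coding below is of a familiar kind; see Courcelle~\cite{Cou}. Kolev and Tinchev~\cite{KT} have applied MSO theories of orders to the intuitionistic analogues of our problems.

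\begin{lemma}\label{l:mso}
The class of countable $\S4.3$-frames and the class of finite $\S4.3$-frames have decidable MSO theories.
\end{lemma}
\begin{proof}
Identify $\mathbb Q$ with $\{0,1\}^*$ in its left-to-right order. Using $2$ as a separator, read the words of $\{0,1,2\}^*$ as non-empty sequences of rationals. Put $(a_1,\ldots,a_m)\sqsubseteq(b_1,\ldots,b_n)$ if $m\leq n$, $a_i=b_i$ for $i<m$, and $a_m\leq b_m$. Let $u3^k$ see $v3^l$ when $v\sqsubseteq u$. This frame is MSO-definable in the tree, and all its subframes are $\S4.3$-frames. It suffices to embed every countable $\S4.3$-frame in it. Passing to clusters and reversing the order, we must embed in $\sqsubseteq$ any countable partial order whose sets ${\downarrow}x=\{y:y\leq x\}$ are chains.

Add a least element $x_0$, and enumerate the order as $x_0,x_1,\ldots$ Put $D_n={\downarrow}x_n\cap\bigcup_{i<n}{\downarrow}x_i$ and $C_n={\downarrow}x_n\setminus D_n$, ignoring the indices with $C_n=\emptyset$. The chains $C_n$ partition the order, and the elements outside $C_n$ below any point of $C_n$ are exactly those of $D_n$. For $n>0$, let $p(n)<n$ be the largest index such that $J_n=D_n\cap C_{p(n)}$ is non-empty. Then $J_n$ is an initial segment of $C_{p(n)}$, and $D_n=D_{p(n)}\cup J_n$.

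For each $n>0$, insert in the chain $C_{p(n)}$ a new element $e_n$, above $J_n$ and below $C_{p(n)}\setminus J_n$. New elements at the same place are ordered arbitrarily. Embed each enlarged chain $C_m$ in $\mathbb Q$ by a map $h_m$. Let $u_0$ be the empty sequence, let $u_n$ be $u_{p(n)}$ followed by $h_{p(n)}(e_n)$, and for $y\in C_n$ let $h(y)$ be $u_n$ followed by $h_n(y)$. The $u_n$ are distinct. So, for $y\in C_n$, we have $h(x)\sqsubseteq h(y)$ exactly when $x\in C_n\cap{\downarrow}y$ or $x\in J_n\cup J_{p(n)}\cup\cdots=D_n$, that is, when $x\leq y$.
\end{proof}

\begin{theorem}\label{t:s4}
Let $\L$ be a consistent extension of $\S4$. If $\S4.3\subseteq\L$, then $\Val(\L)$, $\Cor(\L)$, $\MD(\L)$ and $\FD(\L)$ are decidable. Otherwise, the first three problems are $\Sigma^0_1$-hard.
\end{theorem}
\begin{proof}
Suppose $\S4.3\not\subseteq\L$. Given a graph, partially order its edges and vertices so that each edge sees its two ends. If the fork is not an $\L$-frame, add a top. By Lemma~\ref{l:fork}, this is an $\L$-frame. The vertices are the points with exactly one successor, or exactly two if a top was added. Apply Lemma~\ref{l:graphs} with $M=R$, and then Lemma~\ref{l:basic}.

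Now suppose $\S4.3\subseteq\L$.

{\bf Correspondence and validity.} Validity of a modal formula is MSO-expressible, and $\L$ is finitely axiomatizable. So $\Cor(\L)$ is decidable by Lemmas~\ref{l:ls} and~\ref{l:mso}, and hence so is $\Val(\L)$. Correspondence in the finite $\L$-frames is decidable too.

{\bf Modal definability.} Given $A$, search in parallel for
\begin{description}
\item[(a)] a formula $\varphi$ corresponding to $A$ in the finite $\L$-frames;
\item[(b)] a finite $\L$-frame $\HH\not\models A$ such that each $\HH_s$ is a bounded morphic image of a generated subframe of some finite $\L$-frame satisfying $A$.
\end{description}
One search succeeds. Indeed, the logic of the finite $\L$-frames satisfying $A$ has the form $\S4.3\oplus\varphi$. If $\varphi$ is not as in (a), then some finite $\L$-frame $\HH$ validates $\varphi$ and falsifies $A$. The Jankov--Fine formula of each $\HH_s$ then lies outside this logic, so it fails in a finite $\L$-frame satisfying $A$. By the characteristic property of these formulas~\cite[Section~3.4]{BRV}, $\HH$ is as in (b).

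If (b) succeeds, then $A$ is not modally definable. If (a) succeeds and some $\psi$ corresponds to $A$ in $\Fr(\L)$, then $\L\oplus\varphi$ and $\L\oplus\psi$ have the same finite frames, hence are equal. So $A$ is modally definable if and only if it corresponds to $\varphi$ in $\Fr(\L)$, which is decidable.

{\bf First-order definability.} Call a cut {\it visible}\/ if it is the whole line, or has a last cluster, or its complement has a first cluster. Apart from the whole line, these are the cuts of the form $\{x:xRa\}$ or $\{x:\neg aRx\}$. Occurrence of a given word through visible cuts is therefore first-order expressible. Given $\varphi$, compute a sentence $B_\varphi$ saying: no word $w$ with $\C_w\not\models\varphi$, within the bounds of Lemma~\ref{l:cuts}(2), occurs visibly in any $\F_s$. Applying that lemma to $\C_w$ shows that dropping the bounds does not change the meaning. Every $\L$-frame validating $\varphi$ satisfies $B_\varphi$. We show that if $\varphi$ does not correspond to $B_\varphi$ in $\Fr(\L)$, then it corresponds to no sentence. This reduces $\FD(\L)$ to $\Cor(\L)$.

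So let a line $\F\in\Fr(\L)$ satisfy $B_\varphi$ but not validate $\varphi$. Let $w=m_1\ldots m_k$ and $I_1,\ldots,I_k$ be given by Lemma~\ref{l:cuts}(2). In $\C_w$, replace the $i$-th cluster by a chain of $n$ points whenever $I_i$ is invisible, obtaining $\HH_n$. Using chains of type $\omega+\omega^*$ instead, we obtain $\HH_\infty$. If $I_i$ is invisible, or if $i>1$ and $I_{i-1}$ is invisible, then $I_i\setminus I_{i-1}$ contains infinitely many clusters. Hence the word of $\HH_n$ occurs visibly in $\F$, so $\HH_n$ validates both $\L$ and $\varphi$.

Let $I'_i$ be the cut of $\HH_\infty$ which ends with the $i$-th cluster of $\C_w$ if $I_i$ is visible, and with the $\omega$-part of its replacement otherwise. The capacity of $I'_i$ lies between $m_i$ and that of $I_i$. Thus $w$ occurs in $\HH_\infty$, and $\HH_\infty\not\models\varphi$. Every other cut of $\HH_\infty$ has capacity $1$, and lies between $I'_{i-1}$ and $I'_i$ for an $i$ such that $I_i\setminus I_{i-1}$ has infinitely many clusters. So each word occurring in $\HH_\infty$ occurs in $\F$, and $\HH_\infty\models\L$ by Lemma~\ref{l:cuts}.

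Finally, for $n\geq2^q$, the usual game on chains shows that an $n$-element chain is $\equiv_q$-equivalent to $\omega+\omega^*$. Hence $\HH_n\equiv_q\HH_\infty$, and no sentence of depth $q$ corresponds to $\varphi$.
\end{proof}

\section{Modal definability versus first-order definability}\label{s:conj}
In this section, we refute the conjecture of~\cite{BT} using actions of $\mathbb Z^2$. Sentences see such an action only locally, whereas modal formulas can describe its tilings. Coding several relations by one goes back to Thomason; see~\cite{KW}. For tilings in logics with a universal modality, see~\cite{Spa}.

\paragraph{Actions}
Put $G=\mathbb Z^2$ and $G_r=\{-r,\ldots,r\}^2$. A {\it $G$-set}\/ is a non-empty set with an action of $G$. We view it as a structure with the binary relations $y=gx$, $g\in G_1$. These structures form a finitely axiomatizable class, whose homomorphisms are the equivariant maps.

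Fix $q\geq1$, and put $r=2^q$ and $t=q|G_r|+1$. The {\it type}\/ of $x$ is $\{g\in G_r:gx=x\}$. Since $G$ is abelian, types are constant on orbits. The {\it $q$-profile}\/ of a $G$-set records the number of points of each type, truncated at $t$. The next lemma is an instance of Hanf's locality argument (see~\cite{EF}).

\begin{lemma}\label{l:hanf}
$G$-sets with the same $q$-profile are $\equiv_q$-equivalent.
\end{lemma}
\begin{proof}
With $k$ rounds left, the second player ensures that matched points $x_i,y_i$ have the same type, and that $gx_i=x_j\Leftrightarrow gy_i=y_j$ for all $g\in G_{2^k}$. If $k\geq1$, put $H=G_{2^{k-1}}$. Then $gx_i\mapsto gy_i$, for $g\in H$, is a type-preserving bijection between $\bigcup_iHx_i$ and $\bigcup_iHy_i$. He answers a move inside one of these sets by the bijection. He answers any other move by a point of the same type outside the other set. One exists, because the profiles agree and these sets have fewer than $t$ points.
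\end{proof}

\begin{lemma}\label{l:finite}
If $f:X\to Y$ is an equivariant surjection, there is an equivariant surjection between finite $G$-sets having the $q$-profiles of $X$ and $Y$ respectively.
\end{lemma}
\begin{proof}
Choose a finite $S\subseteq X$ such that $S$ and $f(S)$ contain at least as many points of each type as the respective profiles record. Replace $X$ by $GS$ and $Y$ by $Gf(S)$; the profiles do not change. Each orbit is a quotient of $G$, and finitely generated abelian groups are residually finite. So, for a sufficiently divisible $N\geq1$, factoring by the action of $NG$ is injective on the finite sets $G_rS$ and $G_rf(S)$. The quotients are finite, and $f$ induces an equivariant surjection between them. The quotient maps preserve the types of the points of $S$ and $f(S)$, hence of all points. Being onto, and injective on $S$ and $f(S)$, they preserve the profiles.
\end{proof}

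\paragraph{Colourings}
We colour $G$-sets with $|G_r|+t2^{|G_r|}$ colours. Under a colouring $c$, the {\it pattern}\/ of $x$ is the map $g\mapsto c(gx)$ on $G_r$, and the {\it spectrum}\/ of $c$ is the set of all patterns of points. Call $c$ {\it good}\/ if
\begin{itemize}
\item $c(gx)\neq c(x)$ whenever $g\in G_r$ and $gx\neq x$, and
\item for each type, at least as many points of that type as the profile records have a colour used by no other point.
\end{itemize}
Every $G$-set has a good colouring: meet the first condition greedily with $|G_r|$ colours, along a well-ordering, and then the second with fresh colours. A sentence is {\it positive}\/ if it is built from atoms, $\top$ and $\bot$ by $\wedge,\vee,\forall,\exists$.

\begin{lemma}\label{l:colour}
Suppose a colouring of $Y$ has the same spectrum as a good colouring of $X$. Then every positive sentence of depth at most $q$ true in $Y$ is true in $X$.
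\end{lemma}
\begin{proof}
If $y\in Y$ and $x\in X$ have the same pattern, goodness implies that the type of $y$ is included in that of $x$.

Let $X_0$ consist of the points whose type is realized fewer than $t$ times in $X$. It is a union of orbits, and each of its points has a colour of its own. Let $Y_0$ consist of the points of $Y$ with these colours, and let $f:Y_0\to X_0$ be the colour-preserving map. Each $y\in Y_0$ must have the pattern of $f(y)$. It follows that $Y_0$ is a union of orbits and that $f$ is an equivariant surjection. Put $X_1=X\setminus X_0$ and $Y_1=Y\setminus Y_0$.

Call $(y,x)$ {\it admissible}\/ if either $y\in Y_0$ and $x=f(y)$, or $(y,x)\in Y_1\times X_1$ and the type of $y$ is included in that of $x$. Every $y\in Y_1$ has an admissible partner, namely any point with its pattern. Every $x\in X_1$ has at least $t$ admissible partners: take $t$ differently coloured points of its type, and points of $Y$ with their patterns.

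In the $q$-round game, the second player keeps the matched pairs $(y_i,x_i)$ admissible and ensures, with $k$ rounds left, that
\[gy_i=y_j\ \Rightarrow\ gx_i=x_j\qquad\text{for all }g\in G_{2^k}.\]
For $k\geq1$ and $H=G_{2^{k-1}}$, he plays as follows.
\begin{itemize}
\item To $y\in Y_0$ he answers $f(y)$, and to $x\in X_0$ any preimage under $f$.
\item To $y\in Y_1$ of the form $gy_i$, with $g\in H$, he answers $gx_i$.
\item To any other $y\in Y_1$ he answers any admissible partner.
\item To $x\in X_1$ he answers an admissible partner outside $\bigcup_iHy_i$, a set with fewer than $t$ points.
\end{itemize}
The invariant persists by equivariance in the first case, and because $H+H\subseteq G_{2^k}$ in the second. In the last two cases, no element of $H$ carries the new point $y$ to an earlier one. In all cases, admissibility handles the equations $gy=y$. At the end, every atom true of the $y_i$ is true of the $x_i$. The claim follows by induction on positive formulas.
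\end{proof}

\paragraph{Bouquets}
Put $g_2=(1,0)$, $g_3=(0,1)$ and $g_4=(-1,-1)$. For a $G$-set $X$, the frame $X^\sharp$ has the points of $X\times\{1,2,3,4\}$ and one more point $\star$. Its arrows are, for all $x,y\in X$ and $i\in\{2,3,4\}$,
\begin{gather*}
(x,1)\to(x,4)\to(x,3)\to(x,2)\to(x,1),\\
(x,1)\to\star,\qquad (x,1)\to(y,1),\qquad (x,i)\to(g_ix,i).
\end{gather*}
A {\it bouquet}\/ consists of a point $\star$ without successors and any number, possibly zero, of frames $X^\sharp$ sharing only that point.

\begin{lemma}\label{l:axioms}
There is a logic $\L^\sharp$, axiomatized by finitely many Sahlqvist formulas, whose frames are, up to isomorphism, the disjoint unions of bouquets.
\end{lemma}
\begin{proof}
For $0\leq i\leq4$, put $\delta_i=\Diamond^i\Box\bot\wedge\bigwedge_{j<i}\neg\Diamond^j\Box\bot$. In a frame $(W,R)$, let $W_i$ be the truth set of $\delta_i$, and let $R_{ij}=R\cap(W_i\times W_j)$. The diamond of $R_{ij}$ is $\langle R_{ij}\rangle\psi=\delta_i\wedge\Diamond(\delta_j\wedge\psi)$. So every composition $P$ of these relations, read from left to right, has a diamond $\langle P\rangle$ and a box $[P]$. Put
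\begin{gather*}
f_2=R_{14}R_{43}R_{32}R_{22}R_{21},\qquad f_3=R_{14}R_{43}R_{33}R_{32}R_{21},\\
f_4=R_{14}R_{44}R_{43}R_{32}R_{21},
\end{gather*}
and consider the following conditions.
\begin{enumerate}
\item The $W_i$ cover $W$. For $ij\in\{10,11,14,43,32,21,22,33,44\}$, every point of $W_i$ has an $R_{ij}$-successor. The other $R_{ij}$ are empty.
\item $R_{11}$ is reflexive on $W_1$ and Euclidean. The other $R_{ij}$, as well as $R_{11}R_{10}$, are partial functions.
\item $R_{14}R_{43}R_{32}R_{21}$ and its three cyclic shifts are included in the identity.
\item $f_i\subseteq R_{11}$ and $f_if_j\subseteq f_jf_i$ for all $i,j$, and $f_2f_3f_4$ is included in the identity.
\end{enumerate}
Condition 1 is expressed by variable-free formulas. The others are expressed by $\delta_1\wedge p\to\langle R_{11}\rangle p$, by $\langle R_{11}\rangle p\to[R_{11}]\langle R_{11}\rangle p$, and by formulas of the forms $\langle P\rangle p\to[P]p$, $\langle P\rangle p\to p$ and $\langle P\rangle p\to\langle Q\rangle p$. All are Sahlqvist formulas; let them axiomatize $\L^\sharp$.

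In a disjoint union of bouquets, $W_0$ consists of the points $\star$ and $W_i$ of the points $(x,i)$, and the conditions hold. Conversely, assume them. By 1--3, the four cyclic relations are bijections, which identify each $W_i$, $i\geq1$, with $W_1\times\{i\}$. For $i\geq2$, the relation $R_{ii}$ then becomes the total function $f_i$. By 4, the assignment $g_i\mapsto f_i$ defines an action of $G$ on each class of the equivalence relation $R_{11}$. By 1 and 2, all points of such a class see one and the same point of $W_0$, and no other point of $W_0$. The frame is thus a disjoint union of bouquets.
\end{proof}

A point-generated subframe of an $\L^\sharp$-frame is either $\{\star\}$ or some $X^\sharp$, and each of its points is reached from the generator in at most seven steps. So from $A$ we can compute a sentence $A^\bullet$ saying, in $\L^\sharp$-frames, that every $\F_s$ satisfies $A$. By splitting each quantifier over the five kinds of points, we can also compute a sentence $A^\flat$ such that $X^\sharp\models A$ if and only if $X\models A^\flat$.

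On the first layer $X\times\{1\}$, the box $[R_{11}]$ is a universal modality. Every $g\in G$ is a sum of copies of $g_2,g_3,g_4$, so a composition of the $\langle f_i\rangle$ expresses translation by $g$ on this layer.

\begin{proposition}\label{p:dec}
$\Val(\L^\sharp)$ and $\MD(\L^\sharp)$ are decidable.
\end{proposition}
\begin{proof}
Conditions 1--4 are first-order, so $\Val(\L^\sharp)$ is recursively enumerable. For the complement, it suffices to show that every $\L^\sharp$-frame is $\equiv_q$-equivalent to a finite one. By Lemma~\ref{l:finite}, each of the finitely many realized $q$-profiles has a finite representative. Replace every $G$-set in the frame by its representative. This preserves $\equiv_q$: the second player uses Lemma~\ref{l:hanf} in each $G$-set separately, respecting the layers. By Lemma~\ref{l:twins}, we may keep at most $q$ copies of each representative in each bouquet, and then at most $q$ copies of each bouquet. The result is a finite $\L^\sharp$-frame.

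We claim that $A$ is modally definable in $\Fr(\L^\sharp)$ if and only if
\begin{description}
\item[(i)] $A\leftrightarrow A^\bullet$ is in $\Val(\L^\sharp)$, and
\item[(ii)] $A^\flat$ is preserved by equivariant surjections.
\end{description}
Condition (i) is decidable. By Lyndon's theorem~\cite{Lyn,Hod}, a sentence is preserved by the surjective homomorphisms between models of a theory if and only if it is equivalent, modulo that theory, to a positive sentence. So (ii) is recursively enumerable. If (ii) fails, it fails for finite $G$-sets, by Lemmas~\ref{l:hanf} and~\ref{l:finite}. Hence (ii) is decidable, and it remains to prove the claim.

Condition (i) is clearly necessary. So is (ii), because an equivariant surjection $X\to Y$ induces a bounded morphism from $X^\sharp$ onto $Y^\sharp$.

Assume (i) and (ii). Every $\L^\sharp$-frame has $\{\star\}$ as a generated subframe. So if $\{\star\}\not\models A$, then $A$ corresponds to $\bot$, by (i). Suppose $\{\star\}\models A$. Let $B$ be a positive equivalent of $A^\flat$, and fix $q\geq\max(1,\qd(B))$. Let $\Delta$ be the finite set of spectra of good colourings of $G$-sets falsifying $B$. By Lemma~\ref{l:colour} and the existence of good colourings, a $G$-set falsifies $B$ if and only if it has a colouring with spectrum in $\Delta$.

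Take one propositional variable per colour. Using the universal modality and the translations, write for each $\Sigma\in\Delta$ a formula $\theta_\Sigma$ which says, at the points of the first layer, that the variables define a colouring of this layer with spectrum $\Sigma$. The formula $\bigwedge_{\Sigma\in\Delta}(\delta_1\to\neg\theta_\Sigma)$ is valid in $\{\star\}$, and it is valid in $X^\sharp$ exactly when $X^\sharp\models A$. By (i), it corresponds to $A$ in $\Fr(\L^\sharp)$.
\end{proof}

\begin{theorem}\label{t:conj}
For the finitely axiomatized Sahlqvist logic $\L^\sharp$, the problem $\MD(\L^\sharp)$ is decidable, whereas $\FD(\L^\sharp)$ and $\Cor(\L^\sharp)$ are undecidable.
\end{theorem}
\begin{proof}
The first part is in Proposition~\ref{p:dec}. For the second, we use Berger's theorem~\cite{Ber}: it is undecidable whether a finite set $T$ of Wang tiles tiles the plane. Take one variable per tile and one more variable $p$. Let $\theta_T$ say that, throughout the first layer, each point $x$ carries exactly one tile, that this tile matches those of $g_2x$ on the right and $g_3x$ above, and that $p$ has opposite values at $x$ and $g_2x$. Let $\varphi_T$ be $\delta_1\to\neg\theta_T$.

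If $\theta_T$ holds at some $(x,1)$, then giving each $g\in G$ the tile of $gx$ tiles the plane. So if $T$ does not tile the plane, $\varphi_T$ corresponds to $\forall x\,(x=x)$.

If $T$ tiles the plane, then $G^\sharp\not\models\varphi_T$, where $G$ acts on itself. For odd $N$, however, $(G/NG)^\sharp\models\varphi_T$, since $p$ cannot alternate along a cycle of odd length. For each $q$ and all large $N$, the $G$-sets $G$ and $G/NG$ have the same $q$-profile, whence $G^\sharp\equiv_q(G/NG)^\sharp$. So $\varphi_T$ corresponds to no sentence.
\end{proof}

\section{Conclusion}
The complexity of modal definability and of correspondence is now known for every Euclidean logic, and their decidability is settled for every extension of $\S4$. Several questions remain.

Our algorithms above $\S4.3$ rest on Rabin's theorem, and we have not determined the complexity of the problems there. Nor have we located the border of decidability among the extensions of $\K4$.

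The frames of $\L^\sharp$ are in general not transitive. Does the conjecture of~\cite{BT} hold for transitive logics? Finally, for all the logics classified here, $\MD(\L)$ is decidable as soon as $\Val(\L)$ is. Is this true of every finitely axiomatizable logic?

\begin{thebibliography}{99}
\bibitem{BGT} P. Balbiani, D. Georgiev, T. Tinchev. Modal correspondence theory in the class of all Euclidean frames. {\it J. Logic Comput.} 28, 2018.
\bibitem{BT06} P. Balbiani, T. Tinchev. Definability over the class of all partitions. {\it J. Logic Comput.} 16, 2006.
\bibitem{BT17} P. Balbiani, T. Tinchev. Undecidable problems for modal definability. {\it J. Logic Comput.} 27, 2017.
\bibitem{BT} P. Balbiani, T. Tinchev. Modal definability in Euclidean modal logics. arXiv:2508.10813, 2025.
\bibitem{Ber} R. Berger. The undecidability of the domino problem. {\it Mem. Amer. Math. Soc.} 66, 1966.
\bibitem{BRV} P. Blackburn, M. de Rijke, Y. Venema. {\it Modal Logic.} Cambridge University Press, 2001.
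\bibitem{Bull} R. Bull. That all normal extensions of S4.3 have the finite model property. {\it Z. Math. Logik Grundlagen Math.} 12, 1966.
\bibitem{CC} A. Chagrov, L. Chagrova. The truth about algorithmic problems in correspondence theory. {\it Advances in Modal Logic} 6, 2006.
\bibitem{CH} K. Compton, C. W. Henson. A uniform method for proving lower bounds on the computational complexity of logical theories. {\it Ann. Pure Appl. Logic} 48, 1990.
\bibitem{Cou} B. Courcelle. Order-theoretic trees: monadic second-order descriptions and regularity. {\it Fund. Inform.} 186, 2022.
\bibitem{EF} H.-D. Ebbinghaus, J. Flum. {\it Finite Model Theory.} Springer, 1999.
\bibitem{Fine} K. Fine. The logics containing S4.3. {\it Z. Math. Logik Grundlagen Math.} 17, 1971.
\bibitem{Geo} D. Georgiev. Definability in the class of all KD45-frames -- computability and complexity. {\it J. Appl. Non-Classical Logics} 27, 2017.
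\bibitem{Hod} W. Hodges. {\it Model Theory.} Cambridge University Press, 1993.
\bibitem{KT} G. Kolev, T. Tinchev. Correspondence problem on several classes of frames for intuitionistic propositional formulas. Talk, Strelcha, September 2023.
\bibitem{KW} M. Kracht, F. Wolter. Normal monomodal logics can simulate all others. {\it J. Symbolic Logic} 64, 1999.
\bibitem{Lew} H. Lewis. Complexity results for classes of quantificational formulas. {\it J. Comput. System Sci.} 21, 1980.
\bibitem{Lyn} R. Lyndon. Properties preserved under homomorphism. {\it Pacific J. Math.} 9, 1959.
\bibitem{Mak} D. Makinson. Some embedding theorems for modal logic. {\it Notre Dame J. Formal Logic} 12, 1971.
\bibitem{NT} M. Nagle, S. Thomason. The extensions of the modal logic K5. {\it J. Symbolic Logic} 50, 1985.
\bibitem{Rab} M. Rabin. Decidability of second-order theories and automata on infinite trees. {\it Trans. Amer. Math. Soc.} 141, 1969.
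\bibitem{Rau} W. Rautenberg. Splitting lattices of logics. {\it Arch. Math. Logik Grundlag.} 20, 1980.
\bibitem{Spa} E. Spaan. {\it Complexity of Modal Logics.} PhD thesis, University of Amsterdam, 1993.
\bibitem{Zak} M. Zakharyaschev. Canonical formulas for K4. Part II: Cofinal subframe logics. {\it J. Symbolic Logic} 61, 1996.
\end{thebibliography}
\end{document}
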